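\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\emph}[1]{\textbf{{#1}}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\graph}[1]{\mathcal{G}_{{#1}}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\title{On the Dimensions of the Polytopes\\ with a Given Skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Gr\"unbaum conjectured in 1967 that the dimensions of the convex
  polytopes with a prescribed $k$-skeleton form an interval. We
  disprove this for every $k\geq 1$ and show that arbitrarily many
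  consecutive dimensions can be missing. One of the counterexamples is
  the graph of simplicial polytopes of dimensions $176$ and~$200$, but
  of no polytope of dimension~$199$. In contrast, the conjecture is
  proved for the $k$-skeleta of simple polytopes with $k\geq 2$.
\end{abstract}

\vspace{.3cm}

\noindent
\textbf{MSC~2020:}
  52B05 (combinatorial properties), 52B11 ($n$-dimensional polytopes)


\section{Introduction}
\label{sec:intro}

Blind and Mani~\cite{BM87} proved that the face lattice of a simple
polytope can be recovered from its graph, and Kalai~\cite{Kal88} found
a constructive argument. Joswig, Kaibel, and K\"orner~\cite{JKK02}
developed that argument into a min-max relation, on which
Friedman~\cite{Fri09} based a polynomial time algorithm. The theorem
has since been extended to polytopes with at most two non-simple
vertices~\cite{DNPUY19} and to shellable spheres~\cite{Yan24}. In all
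these results the input is promised to come from a polytope, or a
sphere, of known dimension. The difficulty of checking such a promise
is discussed in~\cite[Sect.~3]{JKK02}. Behind it lies a more basic
question: in which dimensions is a given graph the graph of a
polytope?

For a $k$-dimensional complex~$\calC$, let $\Dim(\calC)$ be the set of
all $d>k$ such that $\calC$ is isomorphic to the $k$-skeleton of a
$d$-polytope. For graphs this is the polytopality range of Pfeifle,
Pilaud, and Santos~\cite{PPS12}. It equals $\{4,\dots,n\}$ for the
graph of the $n$-simplex ($n\geq 4$), by the cyclic polytopes, and
also for the graph of the $n$-cube, by the neighborly cubical
polytopes of Joswig and Ziegler~\cite{JZ00}.
Gr\"unbaum~\cite[Chap.~12]{Gru67} conjectured that $\Dim(\calC)$ is
always an interval: if $\calC$ is the $k$-skeleton of a $d$-polytope
and of a $d''$-polytope, then it should be the $k$-skeleton of a
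$d'$-polytope whenever $d\leq d'\leq d''$. The conjecture heads the
list of open problems in Bayer's survey~\cite{Bay18}, and to our
knowledge it has not been decided for any $k\geq 1$.

Our main result (Theorem~\ref{thm:main}) is that the conjecture fails
for every $k\geq 1$, with gaps of unbounded length. The
counterexamples are skeleta of stacked polytopes. One starts with a
$D$-simplex and stacks a new vertex onto every facet, for $L$~rounds.
If $L$ is a small multiple of~$D$ or less, then the same skeleton can
be produced by stellar subdivisions in a much lower dimension
(Theorem~\ref{thm:construct}). In the dimensions just below~$D$,
however, only $o(D)$ rounds are possible (Theorem~\ref{thm:obstruct}).
The proof of the latter fact iterates an idea of Klee~\cite{Kle64},
who bounded the number of components left after deleting a set of
vertices by the number of facets of the convex hull of that set. Klee
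used this bound to find graphs that occur in only one dimension.

For simple polytopes the situation is different. We show that every
polytope with the $2$-skeleton of a simple polytope~$P$ is a
projection of a polytope combinatorially equivalent to~$P$
(Theorem~\ref{thm:simple}). Hence the conjecture holds for their
$k$-skeleta if $k\geq 2$. The convexity of the lifted polytope comes
from the theorem of~\cite{JKK02} on orientations with a unique sink on
each $2$-face.

Terminology that is not explained below can be found in the
books~\cite{Gru67,Zie95}.


\section{Results}
\label{sec:results}

The graph of a polytope~$P$ is denoted by~$\graph{P}$. Faces are
identified with their vertex sets, and we write $X+x$ and $X-x$ for
$X\cup\{x\}$ and $X\setminus\{x\}$. For a non-empty finite set~$B$,
let $\partial B$ be the simplicial complex of all proper subsets
of~$B$. In particular, $\partial\{a\}=\{\varnothing\}$, which is
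neutral for the join~$*$.

The \emph{stellar subdivision} of a simplicial complex at a
face~$\sigma$, with new vertex~$z$, removes all faces
containing~$\sigma$ and adds the faces $X+z$ with
$X\in\partial\sigma*\lk(\sigma)$. Applied to the boundary complex of a
simplicial polytope, it yields the boundary complex of a simplicial
polytope of the same dimension~\cite{ES74}. A stellar subdivision at a
facet is called \emph{stacking}.

\begin{defn}
  Let $D\geq 3$. Let $K(D,0)$ be a $D$-simplex with vertex set~$V_0$,
  and let $K(D,\ell)$ arise from $K(D,\ell-1)$ by stacking onto all
  facets. The simplicial $D$-polytope $K(D,L)$ is the $L$-th
  \emph{Kleetope} of the simplex.
  \begin{enumerate}
  \item[(i)] The vertices in~$V_0$ have \emph{level}~$0$, and those
    added in round~$\ell$ have level~$\ell$. The \emph{base}~$A_y$ of
    a vertex~$y$ of positive level is the facet onto which $y$ was
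    stacked. Thus $|A_y|=D$.
  \item[(ii)] If $y$ has level~$\ell$ with $1\leq\ell<L$, then its
    \emph{children} are the $D$ vertices~$y_a$ ($a\in A_y$) of level
    $\ell+1$ with bases $A_y-a+y$.
  \end{enumerate}
\end{defn}

Each vertex of level at least~$2$ is the child of exactly one vertex.
Stacking removes no face with fewer than $D$ vertices. Hence, for
$1\leq k\leq D-2$, the $k$-skeleton of $K(D,L)$ consists of the
subsets of~$V_0$ with at most $k+1$ elements and of the sets $X+y$
with $X\subseteq A_y$ and $|X|\leq k$. In particular, each base~$A_y$
is a clique of the graph, and all neighbors of~$y$ outside~$A_y$ have
a higher level than~$y$.

\begin{thm}
  \label{thm:main}
  Let $k\geq 1$, let $D$ be sufficiently large, and let
  $L=\lfloor D/\ln D\rfloor$.
  \begin{enumerate}
  \item[(i)] The $k$-skeleton of $K(D,L)$ is the $k$-skeleton of a
    simplicial $d$-polytope for $d=D$ and for every~$d$ in the
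    non-empty range
    $$
    D-\frac{D}{4k+4}\ \leq\ d\ \leq\ D-L-1\enspace.
    $$
  \item[(ii)] The graph of $K(D,L)$ is not the graph of any
    $d$-polytope with
    $$
    D-\frac{\ln D}{4\ln\ln D}\ \leq\ d\ \leq\ D-1\enspace.
    $$
  \end{enumerate}
  In particular, Gr\"unbaum's conjecture is false for every $k\geq 1$.
\end{thm}

Part~(i) is a special case of the following statement, with $r=D-d$.

\begin{thm}
  \label{thm:construct}
  Let $k\geq 1$, $L\geq 1$, $r\geq L+1$, and $D\geq 4(k+1)r$. Then
  there is a simplicial $(D-r)$-polytope with the same $k$-skeleton as
  $K(D,L)$.
\end{thm}

Fix such parameters and put $s=k+1$. A \emph{layout} of a set~$W$ with
$|W|\geq D$ is a partition $\pi=(B_0,B_1,\dots,B_r)$ of~$W$ into
\emph{blocks} such that $|B_i|\in\{s,2s\}$ for all $i\geq 1$. Its
\emph{reserve} is the number of indices $i\geq 1$ with $|B_i|=2s$.
Since $D\geq 4sr$, every layout satisfies
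\begin{equation}
  \label{eq:big}
  |B_0|\ \geq\ 2sr\ \geq\ |B_1|+\dots+|B_r|\enspace.
\end{equation}
Let
$$
J(\pi):=\partial B_0*\partial B_1*\dots*\partial B_r
$$
be the complex of all subsets of~$W$ that contain no block. The link
of a face~$\tau$ in $J(\pi)$ is
$\partial(B_0\setminus\tau)*\dots*\partial(B_r\setminus\tau)$. The
next lemma finds in $J(\pi)$ room for one child per vertex, at the
cost of one unit of reserve.

\begin{lem}
  \label{lem:split}
  Let $\pi$ be a layout of~$W$ with reserve $q\geq 2$. Then for each
  $a\in W$ there is a partition $(\tau_a,B_1^a,\dots,B_r^a)$ of $W-a$
  with the following properties.
  \begin{enumerate}
  \item[(i)] Each $B_i^a$ has $s$ or $2s$ elements, and at least $q-1$
    of these sets have $2s$ elements.
  \item[(ii)] The set $\tau_a$ is a face of $J(\pi)$ with link
    $\partial B_1^a*\dots*\partial B_r^a$.
  \item[(iii)] For $a\neq b$, the set $\tau_a\cup\tau_b$ is not a face
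    of $J(\pi)$.
  \end{enumerate}
\end{lem}

\textit{Proof.}
  By~\eqref{eq:big} there are pairwise disjoint sets
  $M_1,\dots,M_r\subseteq B_0$ with $|M_i|=|B_i|$. Since $q\geq 2$, we
  can choose for each $i\in\{1,\dots,r\}$ an index
  $m(i)\in\{1,\dots,r\}-i$ with $|B_{m(i)}|=2s$. Split $B_{m(i)}$ into
  two sets $H_i$ and~$H_i'$ of size~$s$. Define
  $$
  \tau_a:=
  \begin{cases}
    (B_i-a)\cup(B_0\setminus M_i)\cup H_i
      & \text{if $a\in B_i$ with $i\geq 1$,}\\
    (B_0-a)\cup H_i'
      & \text{if $a\in M_i$,}\\
    B_0-a
      & \text{if $a\in B_0\setminus(M_1\cup\dots\cup M_r)$.}
  \end{cases}
  $$
  In each case one of the $r+1$ sets $B_l\setminus\tau_a$
  equals~$\{a\}$. Let $B_1^a,\dots,B_r^a$ be the other ones. They are
  obtained from the list $B_1,\dots,B_r$ as follows. In the first
  case, $B_i$ is replaced by~$M_i$, and $B_{m(i)}$ by~$H_i'$. In the
  second case, $B_{m(i)}$ is replaced by~$H_i$. In the third case,
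  nothing changes. This proves (i) and~(ii).

  For~(iii) we exhibit a block contained in $\tau_a\cup\tau_b$. If $a$
  and~$b$ lie in the same block, then that block will do. Otherwise we
  may assume $a\in B_i$ with $i\geq 1$. If $b\in B_l$ with
  $l\notin\{0,i\}$, then the union contains~$B_0$, because
  $M_i\cap M_l=\varnothing$. If $b\in B_0\setminus M_i$, then
  $b\in\tau_a$ and $B_0-b\subseteq\tau_b$, so the union again
  contains~$B_0$. If $b\in M_i$, then the union contains
  $H_i\cup H_i'=B_{m(i)}$.
\qed

\medskip

\textit{Proof of Theorem~\ref{thm:construct}.}
  We construct simplicial $(D-r)$-polytopes $Q_0,\dots,Q_L$ such that
  \begin{enumerate}
  \item[(a)] $Q_\ell$ has the same vertex set and the same
    $k$-skeleton as $K(D,\ell)$, and
  \item[(b)] if $\ell\geq 1$, then the link in~$Q_\ell$ of each
    vertex~$y$ of level~$\ell$ is $J(\pi_y)$ for a layout~$\pi_y$
    of~$A_y$ with reserve at least $r-\ell$.
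  \end{enumerate}

  Let $\pi_0$ be a layout of~$V_0$ with reserve~$r$, and let $Q_0$ be
  the free sum of $r+1$ simplices whose vertex sets are the blocks
  of~$\pi_0$. Its boundary complex is $J(\pi_0)$, and its dimension is
  $(D+1)-(r+1)=D-r$. Every block has at least $2s\geq k+2$ elements,
  so (a) holds.

  Suppose that $Q_\ell$ has been constructed, with $\ell<L$. Then
  $r-\ell\geq 2$, so Lemma~\ref{lem:split} is applicable. To each
  vertex~$z$ of level $\ell+1$ we assign a face~$\sigma_z$
  of~$Q_\ell$. If $\ell=0$ and $A_z=V_0-a$, we apply the lemma
  to~$\pi_0$ and put $\sigma_z:=\tau_a$. If $\ell\geq 1$ and $z=y_a$,
  we apply it to~$\pi_y$ and put $\sigma_z:=\tau_a+y$. In both cases
  the link of~$\sigma_z$ in~$Q_\ell$ is
  $\partial B_1^a*\dots*\partial B_r^a$, and
  $$
  \pi_z:=(\sigma_z,B_1^a,\dots,B_r^a)
  $$
  is a layout of~$A_z$ with reserve at least $r-\ell-1$.

  For $z\neq z'$ the set $\sigma_z\cup\sigma_{z'}$ is not a face
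  of~$Q_\ell$. If $\ell=0$, or if $z$ and~$z'$ are children of the
  same vertex, this is Lemma~\ref{lem:split}(iii). Otherwise the set
  contains two vertices of level $\ell\geq 1$, and these are
  non-adjacent by~(a). Consequently, the stellar subdivision
  at~$\sigma_z$ neither removes nor adds a face
  containing~$\sigma_{z'}$, and the subdivisions at the
  faces~$\sigma_z$ do not interfere with each other. Let $Q_{\ell+1}$
  be the result of performing all of them, with $z$ as the new vertex
  for~$\sigma_z$. The link of~$z$ in~$Q_{\ell+1}$ is
  $\partial\sigma_z*\lk(\sigma_z)=J(\pi_z)$, which proves~(b).

  By~\eqref{eq:big} we have $|\sigma_z|\geq k+2$, so no face of
  dimension at most~$k$ has been removed. All blocks of~$\pi_z$ have
  at least $k+1$ elements, so $J(\pi_z)$ contains every subset
  of~$A_z$ with at most $k$ elements. Thus the new faces of dimension
  at most~$k$ are exactly the sets $X+z$ with $X\subseteq A_z$ and
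  $|X|\leq k$. This proves~(a).
\qed

\medskip

We turn to the dimensions that do not occur. The obstruction only uses
the non-edges of the Kleetope.

\begin{thm}
  \label{thm:obstruct}
  Let $j\geq 1$ and $d=D-j$. Suppose that the graph of some
  $d$-polytope is isomorphic to a spanning subgraph
  of~$\graph{K(D,L)}$. Then, for every integer $t\geq 1$ with
  $2t\leq d-1$,
  $$
  L\ \leq\ \left\lceil\frac{jD\ln D}{2t}\right\rceil+t^{\,j}\enspace.
  $$
\end{thm}

Let $P$ be such a $d$-polytope, and identify its vertices with those
of $K(D,L)$. Order them by increasing level, breaking ties
arbitrarily. For a vertex~$y$ of positive level, let $P_{<y}$ be the
convex hull of the vertices preceding~$y$, and let
$P_{\leq y}:=\conv(P_{<y}\cup\{y\})$. All points involved are vertices
of these polytopes. As usual, $y$ is \emph{beyond} a facet of~$P_{<y}$
if it violates the inequality defining that facet.

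\begin{lem}
  \label{lem:beyond}
  The convex hull of~$V_0$ has dimension~$d$. If a vertex~$y$ of
  positive level is beyond a facet of~$P_{<y}$, then all vertices of
  that facet belong to~$A_y$.
\end{lem}

\textit{Proof.}
  Let $u$ be a vertex of~$P_{<y}$ that is not adjacent to~$y$
  in~$P_{\leq y}$. The tangent cone of~$P_{\leq y}$ at~$u$ is spanned
  by the edges at~$u$, and all of them lie in~$P_{<y}$. Hence
  \begin{equation}
    \label{eq:cone}
    \text{$P_{<y}$ and $P_{\leq y}$ have the same tangent cone at~$u$.}
  \end{equation}
  In particular, the two polytopes have the same edges at~$u$.

  We claim that all edges of all polytopes~$P_{\leq y}$ are edges of
  $K(D,L)$. This is true for~$P$, and we proceed by downward
  induction. Suppose that it is true for~$P_{\leq y}$. Then all
  neighbors of~$y$ in~$P_{\leq y}$ lie in~$A_y$. By~\eqref{eq:cone},
  an edge of~$P_{<y}$ that is not an edge of~$P_{\leq y}$ joins two
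  such neighbors. It is therefore an edge of the clique~$A_y$, and the
  claim follows.

  Thus \eqref{eq:cone} applies to every vertex $u\notin A_y$
  of~$P_{<y}$, and $y$ lies in the tangent cone of~$P_{<y}$ at~$u$.
  Such a vertex~$u$ exists, because $|A_y|<|V_0|$. So $y$ lies in the
  affine hull of~$P_{<y}$. As this holds for all~$y$, the set~$V_0$
  spans the affine hull of~$P$. Finally, a point of the tangent cone
  at~$u$ is not beyond any facet containing~$u$.
\qed

\medskip

Choose a triangulation of $\conv(V_0)$ without new vertices, and
extend it by placing the remaining vertices in their order
(see~\cite[Sect.~4.3]{DRS10}). That is, given the triangulation
of~$P_{<y}$, let $R_y$ be the set of its $(d-1)$-simplices that lie in
facets which $y$ is beyond, and add the cones with apex~$y$ over the
members of~$R_y$. A \emph{tile} is a $(d-1)$-simplex in the boundary
of any of these triangulations. We say that $y$ \emph{covers} the
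tiles in~$R_y$. The set~$R_y$ is non-empty, and by
Lemma~\ref{lem:beyond} its members are $d$-element subsets of~$A_y$. A
covered tile has become interior, so no tile is covered twice.

Let $e(R_y)$ be the number of $(d-2)$-simplices that lie in two
members of~$R_y$. The tiles created by placing~$y$ are the sets
$\rho+y$, where $\rho$ is a $(d-2)$-simplex that lies in exactly one
member of~$R_y$. Their number is $d\,|R_y|-2e(R_y)$.

Let $\calF_y$ be the set of tiles that are contained in~$A_y$ and are
covered by~$y$ or by a descendant of~$y$. Put $\mu(y):=|\calF_y|$.
Then
\begin{equation}
  \label{eq:mu}
  1\ \leq\ |R_y|\ \leq\ \mu(y)\ \leq\ \binom{D}{d}\ \leq\ D^{\,j}
  \enspace.
\end{equation}

\begin{lem}
  \label{lem:count}
  For every vertex~$y$ whose level is between $1$ and $L-1$,
  $$
  \sum_{a\in A_y}\mu(y_a)\ \leq\ \mu(y)+(d-1)\,|R_y|-2e(R_y)\enspace.
  $$
\end{lem}

\textit{Proof.}
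  Different children of~$y$ have no common descendant, and no tile is
  covered twice. So the sets~$\calF_{y_a}$ are pairwise disjoint. Let
  $\sigma$ be a member of one of them. Then $\sigma\subseteq A_y+y$.
  If $y\in\sigma$, then $y$ is the last vertex of~$\sigma$, and hence
  $\sigma$ is one of the $d\,|R_y|-2e(R_y)$ tiles created by
  placing~$y$. If $y\notin\sigma$, then $\sigma$ is contained in~$A_y$
  and is covered by a proper descendant of~$y$. Hence it is one of the
  $\mu(y)-|R_y|$ tiles in $\calF_y\setminus R_y$.
\qed

\medskip

If $R_y$ is large, then its members have many neighbors in~$R_y$,
because only $D=d+j$ vertices are available. To quantify this, recall
that the $h$-vector of a $(d-1)$-dimensional simplicial complex with
$f_i$ faces of dimension~$i$ is defined by
$\sum_{i=0}^d h_ix^{d-i}=\sum_{i=0}^d f_{i-1}(x-1)^{d-i}$. We use the
following theorem of Reisner~\cite{Rei76} and Stanley~\cite{Sta75}: a
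triangulated $(d-1)$-ball with at most $d+j$ vertices satisfies
$0\leq h_i\leq\binom{j+i-1}{i}$ for all~$i$.

\begin{lem}
  \label{lem:iso}
  For every vertex~$y$ of positive level and every integer $t\geq 1$,
  $$
  e(R_y)\ \geq\ t\,\bigl(|R_y|-t^{\,j}\bigr)\enspace.
  $$
\end{lem}

\textit{Proof.}
  The union of the tiles in~$R_y$ is the set of points at which rays
  from~$y$ first meet~$P_{<y}$. Central projection from~$y$ maps it
  homeomorphically onto the vertex figure of~$P_{\leq y}$ at~$y$. Thus
  $R_y$ generates a triangulated $(d-1)$-ball with at most $d+j$
  vertices. Evaluating the defining identity of its $h$-vector, and
  the derivative of that identity, at $x=1$ gives $|R_y|=\sum_i h_i$
  and $f_{d-2}=\sum_i(d-i)h_i$. Since $d\,|R_y|=f_{d-2}+e(R_y)$, we
  obtain
  $$
  e(R_y)=\sum_i i\,h_i\ \geq\ t\Bigl(|R_y|-\sum_{i<t}h_i\Bigr)\enspace.
  $$
  Finally,
  $\sum_{i<t}h_i\leq\sum_{i<t}\binom{j+i-1}{i}=\binom{j+t-1}{j}\leq t^{\,j}$.
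\qed

\medskip

\textit{Proof of Theorem~\ref{thm:obstruct}.}
  Start at a vertex of level~$1$, and repeatedly pass to a child with
  the smallest value of~$\mu$. Let $\mu_1,\dots,\mu_L$ be the values
  along this path. If $y$ is its vertex of level $\ell<L$, then
  Lemma~\ref{lem:count} gives
  \begin{equation}
    \label{eq:step}
    D\,\mu_{\ell+1}\ \leq\ \mu_\ell+(d-1)\,|R_y|-2e(R_y)\enspace.
  \end{equation}
  By~\eqref{eq:mu} the right-hand side is at most
  $d\,\mu_\ell<D\,\mu_\ell$. As the $\mu_\ell$ are integers, this
  shows
  \begin{equation}
    \label{eq:drop}
    \mu_{\ell+1}\ \leq\ \mu_\ell-1\enspace.
  \end{equation}
  On the other hand, \eqref{eq:step}, Lemma~\ref{lem:iso}, and
  $2t\leq d-1$ yield
  $$
  D\,\mu_{\ell+1}\ \leq\ \mu_\ell+(d-1-2t)\,|R_y|+2t^{\,j+1}
  \ \leq\ (D-2t)\,\mu_\ell+2t^{\,j+1}\enspace,
  $$
  that is,
  $$
  \mu_{\ell+1}-t^{\,j}\ \leq\
  \Bigl(1-\frac{2t}{D}\Bigr)\bigl(\mu_\ell-t^{\,j}\bigr)\enspace.
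  $$
  Let $n=\lceil jD\ln D/(2t)\rceil$. We may assume $L>n$. Since
  $\mu_1\leq D^{\,j}$, we get
  $\mu_{n+1}-t^{\,j}<e^{-2tn/D}D^{\,j}\leq 1$, and so
  $\mu_{n+1}\leq t^{\,j}$. Now \eqref{eq:drop} gives
  $1\leq\mu_L\leq t^{\,j}-(L-n-1)$, which is the assertion.
\qed

\medskip

\textit{Proof of Theorem~\ref{thm:main}.}
  Part~(i) follows from Theorem~\ref{thm:construct}, and its range is
  non-empty because $L=o(D)$. For part~(ii), let
  $1\leq j\leq\ln D/(4\ln\ln D)$ and take $t=\lceil(\ln D)^3\rceil$.
  If $D$ is large, then $2t\leq D-j-1$, and the bound in
  Theorem~\ref{thm:obstruct} is at most
  $$
  1+\frac{D}{8\ln D\,\ln\ln D}+D^{3/4+o(1)}\ <\ L\enspace.
  $$
  Hence no $(D-j)$-polytope has the graph of $K(D,L)$.
\qed

\medskip

For $j=1$ the number $e(R_y)$ is known exactly. This leads to an
explicit counterexample whose verification does not need
Lemma~\ref{lem:iso}.

\begin{cor}
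  \label{cor:explicit}
  The graph of $K(200,23)$ is the graph of simplicial polytopes of
  dimensions $175$, $176$, and~$200$. It is not the graph of any
  polytope of dimension~$199$.
\end{cor}

\textit{Proof.}
  The first statement is Theorem~\ref{thm:construct} with $k=1$ and
  $r\in\{24,25\}$. Suppose that some $199$-polytope has this graph,
  and define $\mu_1,\dots,\mu_{23}$ as above. The members of~$R_y$ are
  $199$-element subsets of a $200$-element set, so
  $e(R_y)=\binom{m}{2}$ for $m=|R_y|$. Thus \eqref{eq:step} reads
  $$
  200\,\mu_{\ell+1}\ \leq\ \mu_\ell+m\,(199-m),
  \qquad\text{where } 1\leq m\leq\mu_\ell\enspace.
  $$
  From $\mu_1\leq 200$ and $m(199-m)\leq 9900$ we get $\mu_2\leq 50$.
  For $\mu_\ell\leq 50$ the right-hand side is largest at
  $m=\mu_\ell$, whence $\mu_{\ell+1}\leq\mu_\ell-\mu_\ell^2/200$. The
  function $x-x^2/200$ increases on $[0,50]$. Rounding down at each
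  step, we find that $\mu_2,\dots,\mu_9$ are at most
  $$
  50,\ 37,\ 30,\ 25,\ 21,\ 18,\ 16,\ 14,
  $$
  respectively. By~\eqref{eq:drop} we have $\mu_{23}\leq 0$, contrary
  to~\eqref{eq:mu}.
\qed

\medskip

By polarity, there are simple polytopes of dimensions $176$ and~$200$
with a common facet-ridge graph that belongs to no $199$-polytope. For
the skeleta of simple polytopes, in contrast, no gap can occur once
the $2$-faces are included.

\begin{thm}
  \label{thm:simple}
  Let $P$ be a simple $D$-polytope, and let $Q\subset\R^d$ be a
  $d$-polytope, where $D,d\geq 3$. Suppose that the $2$-skeleta of $P$
  and~$Q$ are identified by an isomorphism. Then $d\leq D$, and there
  is a realization $\widehat{P}\subset\R^D$ of~$P$ whose projection to
  the first $d$ coordinates maps each vertex to the corresponding
  vertex of~$Q$.
\end{thm}

The first half of the proof is a lifting argument of the kind used for
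simple cell decompositions since Davis~\cite{Dav59}. The second half
rests on~\cite[Theorem~5]{JKK02}, which says that an acyclic
orientation of the graph of a simple polytope with exactly one sink on
each $2$-face has exactly one sink on each non-empty face, including
the polytope itself.

\medskip

\textit{Proof.}
  Affine notions in this proof refer to the positions of the vertices
  in~$Q$, until $\widehat{P}$ is defined. Let $\calA$ be the vector
  space of all real functions on the vertex set that are affine on
  each $2$-face. Let $N[v]$ consist of the vertex~$v$ and its $D$
  neighbors. We first show that, for every~$v$, restriction is an
  isomorphism $\calA\to\R^{N[v]}$.

  For an edge $vw$, define a linear map
  $\varphi_{vw}\colon\R^{N[v]}\to\R^{N[w]}$ as follows. The values at
  $v$ and~$w$ are kept. For each neighbor $w'\neq v$ of~$w$ there is a
  unique $2$-face containing the path $v,w,w'$. Let $v'\neq w$ be the
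  other neighbor of~$v$ in that face. The value at~$w'$ is obtained by
  affine extension from $v',v,w$. Then
  $\varphi_{wv}=\varphi_{vw}^{-1}$, and the restrictions of any
  $f\in\calA$ are related by these maps. Since the graph is connected,
  restriction is injective.

  Let $F$ be a $2$-face with boundary cycle $w_0,w_1,\dots,w_n=w_0$.
  We claim that the composition of the maps~$\varphi$ along this cycle
  is the identity. Fix values on~$N[w_0]$ and a neighbor $x_0\notin F$
  of~$w_0$. The $3$-face of~$P$ containing $F$ and~$x_0$ contains
  exactly one neighbor $x_i\notin F$ of each~$w_i$, and
  $x_i,w_i,w_{i+1},x_{i+1}$ lie in a common $2$-face. As $F$ is a face
  of~$Q$, the vertex~$x_0$ is not in the plane of~$F$. So the affine
  hull~$E$ of $F$ and~$x_0$ is $3$-dimensional, and there is an affine
  function~$g$ on~$E$ that has the given values at
  $w_{n-1},w_0,w_1,x_0$. By induction on~$i$, the vertex~$x_i$ lies
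  in~$E$, and the transported values at $w_{i-1},w_i,w_{i+1},x_i$
  (indices modulo~$n$) are those of~$g$. Hence the values at
  $w_{n-1},w_0,w_1,x_0$ are unchanged after one turn. As $x_0$ was
  arbitrary, the claim follows.

  The $2$-skeleton of~$P$ is simply connected, so transport along a
  path depends only on its end points. Given values on~$N[v]$,
  transport them to every~$N[w]$, and let $f(w)$ be the resulting
  value at~$w$. Since $\varphi_{ww'}$ keeps the value at~$w'$, the
  function~$f$ agrees with the transported values on all of~$N[w]$.
  Thus $f\in\calA$, and restriction is surjective.

  In particular, $\dim\calA=D+1$. The space~$\calA$ contains the
  constants and the coordinate functions $f_1,\dots,f_d$ of~$Q$, so
  $d\leq D$. Extend these functions to a basis $1,f_1,\dots,f_D$
  of~$\calA$. Put $\hat v:=(f_1(v),\dots,f_D(v))$, and let
  $\widehat{P}$ be the convex hull of the points~$\hat v$, which are
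  distinct. For each~$v$, the vectors $\hat w-\hat v$ with
  $w\in N[v]-v$ form a basis of~$\R^D$. Let $C_v$ be the cone that
  they span. Each $2$-face of~$Q$ is lifted to an affinely isomorphic
  convex polygon.

  Let $c$ be a linear function that takes distinct values at the
  points~$\hat v$, and direct each edge of~$\graph{P}$ towards the
  larger value. This orientation is acyclic and has exactly one sink
  on each $2$-face. By the theorem quoted above it has only one sink
  in~$\graph{P}$, which must be the point where $c$ is largest. Hence,
  if $c$ is negative on the generators of~$C_v$, then $\hat v$
  maximizes~$c$ over~$\widehat{P}$. Such functions~$c$ are dense in
  the polar cone of~$C_v$, and therefore
  $\widehat{P}\subseteq\hat v+C_v$. So each~$\hat v$ is a vertex
  of~$\widehat{P}$ with tangent cone $\hat v+C_v$. Thus $\widehat{P}$
  is a simple $D$-polytope with graph~$\graph{P}$. By the theorem of
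  Blind and Mani~\cite{BM87}, the map $v\mapsto\hat v$ extends to an
  isomorphism of face lattices.
\qed

\begin{cor}
  \label{cor:simple}
  If $\calC$ is the $k$-skeleton of a simple $D$-polytope, with
  $2\leq k<D$, then $\Dim(\calC)$ is an interval with largest
  element~$D$.
\end{cor}

\textit{Proof.}
  Let $Q$ be a $d$-polytope with $k$-skeleton~$\calC$, and let
  $\widehat{P}$ be as in Theorem~\ref{thm:simple}. For
  $d\leq d'\leq D$, let $Q'$ be the projection of~$\widehat{P}$ to the
  first $d'$ coordinates. This is a $d'$-polytope, and it projects
  onto~$Q$.

  Let $F$ be an $i$-dimensional face of~$\calC$. Pulling back a
  supporting hyperplane from~$Q$ shows that $F$ is the vertex set of a
  face of~$Q'$. This face has dimension~$i$, since it is the image of
  an $i$-face of~$\widehat{P}$ and maps onto an $i$-face of~$Q$.
  Conversely, let $F$ be an $i$-face of~$Q'$ with $i\leq k$. Its
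  preimage is a face of~$\widehat{P}$ of dimension at least~$i$. If
  the dimension were larger, then the preimage would have a proper
  face of dimension~$i$. By what we have just shown, that face would
  give an $i$-face of~$Q'$ properly contained in~$F$, which is
  impossible. Hence $F$ is a face of~$\calC$, and $\calC$ is the
  $k$-skeleton of~$Q'$.
\qed


\section{Discussion}
\label{sec:disc}

The proof of Corollary~\ref{cor:simple} works, for any $k\geq 1$,
whenever one polytope is mapped onto another by a projection that
preserves the $k$-skeleton. This accounts for the intervals obtained
for simplices and cubes, and it may explain why the conjecture looked
plausible. It also shows that the low-dimensional polytopes in
Theorem~\ref{thm:main} are not graph-preserving projections of any
$D$-polytope.

The gap comes from rounding. In dimension~$D$, one facet is enough to
accommodate a vertex together with all its descendants. In every lower
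dimension, the supply of tiles for some child shrinks in each round,
and since it is an integer it shrinks by at least one. In dimension
$D-1$ a base carries at most $D$ tiles, so the supply is soon
exhausted. In dimension $D-r$ it can be exponential in~$r$, and
Lemma~\ref{lem:split} gets by with at most halving it in each round.
As a consequence, failure to realize a graph in one dimension does not
exclude the lower dimensions, even if the graph is known to be
realizable in a higher one.

We have not determined the sets $\Dim(\calC)$ of our examples
completely. The dimensions between the two ranges in
Theorem~\ref{thm:main} are undecided, as are those below the range in
part~(i). It would be interesting to know whether $\Dim(\calC)$ can
have arbitrarily many gaps, and whether a gap can have length
proportional to the dimension. The numbers in
Corollary~\ref{cor:explicit} have not been optimized. A $3$-polytopal
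graph is planar and so occurs in no other dimension. The smallest
conceivable counterexample is therefore a graph that occurs in
dimensions $4$ and~$6$, but not in dimension~$5$.

Finally, Corollary~\ref{cor:simple} leaves out the graphs of simple
polytopes. By~\cite{JKK02,Fri09}, the cycles that bound the $2$-faces
of a simple polytope can be read off from its graph. In a realization
of lower dimension, however, these cycles need not be planar, and the
lifting in Theorem~\ref{thm:simple} is not available. Our
counterexamples are far from regular, and so Gr\"unbaum's conjecture
remains open for this class of graphs.


\end{document}
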